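# Primordial gravitational waves and their irreducible scalar counterpart: model-independent bounds for the GW inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the nano-Hertz gravitational wave (GW) background is primordial, a second observable will be needed to identify its source. Scalar perturbations are a natural candidate, but so far they have been computed one model at a time. We show that the GW spectrum alone bounds them from below. For every source with short-range correlations, and any expansion history, the infrared tail of the spectrum comes with an adiabatic mode of power $\mathcal P_{\mathcal R}\ge\mathcal P_h/48$. For causal sources we bound the total acoustic energy by the GW amplitude at one finite frequency. For radiation-era sources smaller than the wavelength we find $\Omega_{\rm ac}(\sqrt3k)\ge\frac{3\sqrt3}{16}(7-n)^2\,\Omega_{\rm GW}(k)$, where $n$ is the local slope of the GW spectrum. The first and last constants are optimal. If such a compact source produced the NANOGrav signal, the scalar power near $10^7\,{\rm Mpc}^{-1}$ exceeds its CMB value by five orders of magnitude.

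## 1 Introduction

Pulsar timing arrays (PTAs) have found evidence for a stochastic GW background at nano-Hertz frequencies [1, 2]. Supermassive black hole binaries are the expected source. Phase transitions, topological defects and bosonic instabilities in the early universe can produce similar spectra, so the spectrum by itself is unlikely to settle the question.

Madge et al. [3] approached this inverse problem by fitting simple benchmark models to PTA data and asking what else each of them predicts. Scalar perturbations play an important role in their analysis, but enter for only some of the benchmarks, in part through the treatment of decoupled sectors in Ref. [4]. Curvature perturbations have also been derived from the statistics of bubble nucleation [5–7], and their effect on dark matter has been studied for several explanations of the PTA signal [8, 9]. Each of these calculations relies on a model of the source.

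On the tensor side a universal statement is available. Causal sources have an infrared tail $\mathcal P_h\propto k^3$ [10, 11], which is now constrained by CMB $B$ modes [12, 13]. A universal, infrared-enhanced scalar relic of small-scale physics has been proposed [14] and disputed [15–17]. In particular, Durrer and Melchiorri [17] note that the scalar anisotropic stress of a GW emitter depends on an unequal-time correlator which $\Omega_{\rm GW}(f)$ does not fix.

The goal of this paper is to show that, although the GW spectrum does not fix the scalar perturbations, it bounds them from below. This replaces a model-by-model prediction by inequalities between observables, which to our knowledge are new. The mode we find is regular, $\mathcal P_{\mathcal R}\propto k^3$, and is unrelated to the disputed one.

We build on several older ideas. Turok, Pen and Seljak [18] showed that isotropy relates the scalar and tensor *stresses* of a causal source at $k\to0$ and decorrelates them from its pressure. They used this, with a model correlator, to estimate CMB anisotropies from defects. Analyticity as a consequence of causality goes back to Turok [19]. The passive modes of magnetic fields [20] are an instance of our infrared relation. Sound emission by a fluctuating stress is Lighthill's problem [21], and was studied for isolated sources in the radiation era in Ref. [22].

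In section 2 we define the class of sources and the waves they emit. The bounds are presented in section 3 and applied to PTA data and to the benchmarks of Ref. [3] in section 4. The longer derivations are given in the appendices.

## 2 Primordial sources of GWs and sound

### 2.1 Assumptions

Consider a flat universe with scale factor $a(\eta)$, conformal Hubble rate $\mathcal H=a'/a$, mean density $\rho$ and mean pressure $p$. We write $\epsilon=3(\rho+p)/2\rho$ and $c^2=p'/\rho'$, and $M_{\rm P}$ is the reduced Planck mass. In synchronous gauge,

$$ds^2=a^2\left[-d\eta^2+(\delta_{ij}+H_{ij})dx^idx^j\right].$$

We work to first order in $H_{ij}$, as is done for the GW templates of post-inflationary sources. The matter fields may be arbitrarily non-linear and non-Gaussian. The perturbation of the *total* stress, summed over visible and dark sectors, is

$$\delta T^i{}_j=\delta p\,\delta_{ij}+\Pi_{ij},\qquad \Pi_{ii}=0,$$

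and $\Gamma=\delta p-c^2\delta\rho$ is the non-adiabatic pressure. We use the following assumptions.

- **(A) Unperturbed start.** $H_{ij}=H'_{ij}=0$ at some time $\eta_i$. Independent inflationary perturbations add to all spectra and are left out.
- **(B) Short range.** The statistics are homogeneous and isotropic. The unequal-time correlators of $\delta\rho$ and $\delta T^i{}_j$ are absolutely integrable over the separation, uniformly on finite time intervals.
- **(C) Causality.** These correlators vanish at separations larger than $\ell+(\eta-\eta_i)+(\eta'-\eta_i)$, where $\ell$ is the initial correlation length.

Assumption (C) is needed only in section 3.2. We denote the power spectrum of a field $O$ by $P_O$, and $\mathcal P_O=k^3P_O/2\pi^2$. Tensor spectra are summed over polarizations.

### 2.2 Response of the metric

Take the wave vector along $z$. Let $h_\lambda$ and $\Pi_\lambda$ be the components of $H_{ij}$ and $\Pi_{ij}$ along two transverse traceless tensors of unit norm. Then

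$$(a^2h_\lambda')'+k^2a^2h_\lambda=\frac{2a^4}{M_{\rm P}^2}\Pi_\lambda .\tag{2.1}$$

The scalar sector is described by $\psi=(H_{xx}+H_{yy})/4$ and the comoving curvature perturbation $\mathcal R$. As shown in appendix A,

$$(a^2\psi')'=-\frac{a^4}{2M_{\rm P}^2}(\delta p+\Pi_{zz}),\qquad \mathcal R=\mathcal D\psi,\qquad \mathcal D\equiv1+\frac{\partial_\eta}{\epsilon\mathcal H}.\tag{2.2}$$

These relations hold for all $k$, although $k$ does not appear in them.

### 2.3 Energy of the free waves

Suppose that after a time $\eta_f$ the universe is a perfect fluid with constant $w=p/\rho$, so that $\Pi_{ij}=\Gamma=0$. Well inside the horizon, GWs and sound carry the energy densities

$$\frac{d\rho_{\rm GW}}{d\ln k}=\frac{M_{\rm P}^2}{8a^2}\left(\mathcal P_{h'}+k^2\mathcal P_h\right),\qquad \frac{d\rho_{\rm ac}}{d\ln k}=\frac{\epsilon M_{\rm P}^2}{wa^2}\left(\mathcal P_{\mathcal R'}+wk^2\mathcal P_{\mathcal R}\right).\tag{2.3}$$

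The second expression is the usual sum of compressional and kinetic energy. Dividing by $\rho$ defines $\Omega_{\rm GW}(k)$ and $\Omega_{\rm ac}(k)$, taken before viscous damping sets in.

In the radiation era, with $a\propto\eta$, the combinations

$$X(k)=P_{(\eta\mathcal R)'}+\frac{k^2}{3}P_{\eta\mathcal R},\qquad Y(k)=P_{(\eta h)'}+k^2P_{\eta h}\tag{2.4}$$

are conserved, and

$$\Omega_{\rm ac}=\frac{k^3X}{\pi^2},\qquad\Omega_{\rm GW}=\frac{k^3Y}{48\pi^2}.\tag{2.5}$$

For modes that are frozen outside the horizon, $X$ and $Y$ are the ordinary primordial spectra. In general we define $\mathcal P_{\rm ac}=\Omega_{\rm ac}/2$. This is the primordial curvature spectrum that would give the same acoustic energy.

## 3 Lower bounds on the scalar counterpart

### 3.1 The infrared tail

Define the time integral

$$\mathcal G[s](\eta)=\frac{2}{M_{\rm P}^2}\int_{\eta_i}^\eta\frac{d\eta_1}{a^2(\eta_1)}\int_{\eta_i}^{\eta_1}d\eta_2\,a^4(\eta_2)\,s(\eta_2).$$

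**Result 1.** *Under (A) and (B), for any expansion history and at any time at which $\epsilon\neq0$,*

$$P_{\mathcal R}(0)=\frac1{48}P_{\mathcal Dh}(0)+\frac1{16}P_{\mathcal D\mathcal G[\delta p]}(0).\tag{3.1}$$

*In particular, once the long tensor modes have frozen,*

$$\boxed{\ \mathcal P_{\mathcal R}(k)\ge\frac{1}{48}\mathcal P_h(k)\quad\text{at order }k^3.\ }\tag{3.2}$$

To derive this, note that by (B) the unequal-time spectra of the stress are continuous at $\mathbf k=0$. Their values there are rotationally invariant tensors [18]. Hence the cross spectrum of $\Pi_{ij}$ with $\delta p$ vanishes, and that of $\Pi_{ij}(\eta)$ with $\Pi_{kl}(\eta')$ is

$$S(\eta,\eta')\left[\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}\right].\tag{3.3}$$

The two polarizations together have spectrum $2S$, and $\Pi_{zz}$ has spectrum $\frac23S$.

The Green's function of eq. (2.1) is continuous in $k$ and reduces to $\mathcal G$ at $k=0$. Equation (2.2) gives $\mathcal R=-\frac14\mathcal D\mathcal G[\delta p+\Pi_{zz}]$. Thus the same time integral acts on $\Pi_\lambda$ in $\mathcal Dh_\lambda$ and on $\Pi_{zz}$ in $\mathcal R$. The unknown function $S$ drops out of the ratio of the two contributions, which is $\frac1{16}\cdot\frac13$. The pressure adds in quadrature, and eq. (3.1) follows.

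If the source is followed by a radiation era, then at $k=0$ both $\mathcal R$ and $h_\lambda$ are a constant plus a multiple of $1/\eta$. Letting $\eta\to\infty$ in eq. (3.1) gives

$$X(0)\ge Y(0)/48,\qquad\text{that is,}\qquad\Omega_{\rm ac}(k)\ge\Omega_{\rm GW}(k)\ \text{ at order }k^3 .\tag{3.4}$$

Every source therefore leaves at least as much energy in long sound waves as in long GWs.

**The constant is optimal.** For conformal matter, $T^\mu{}_\mu=0$, the last term of eq. (3.1) vanishes (appendix A). The tensor-to-scalar ratio of the tail is then exactly 48.

**The mode cannot be cancelled.** At $k=0$ the part $-\frac14\mathcal D\mathcal G[\Pi_{zz}]$ of $\mathcal R$ is uncorrelated with every short-range rotational scalar, including all isocurvature perturbations $I_j$. A linear observable $T\mathcal R+\sum_jT_jI_j$ therefore has power at least $T^2P_h/48$. The mode is adiabatic, and the visible plasma carries it even if the source is secluded. The usual conservation of curvature outside the horizon does not forbid this. That law neglects the shear of the expansion, which here is as large as $h'$.

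### 3.2 Causal sources at finite frequency

Result 1 refers to the limit $k\to0$, whereas a PTA measures a finite frequency. Causality connects the two.

**Result 2.** *Assume (A)–(C), an arbitrary expansion history up to $\eta_f$, and a perfect radiation fluid afterwards. Let $R=\ell+2(\eta_f-\eta_i)$ and $0<k_0<\pi/R$. Suppose that $\Omega_{\rm GW}(k)\le(k/k_0)^3\,\Omega_{\rm GW}(k_0)$ for all $k\ge k_0$. Then*

$$\lim_{k\to0}\frac{k_0^3}{k^3}\,\Omega_{\rm ac}(k)\ge\cos^2\!\Big(\frac{k_0R}{2}\Big)\,\Omega_{\rm GW}(k_0),\tag{3.5}$$

$$\boxed{\ \int\Omega_{\rm ac}\,d\ln k\ \ge\ \frac{12\pi}{(k_0R)^3}\cos^2\!\Big(\frac{k_0R}{2}\Big)\,\Omega_{\rm GW}(k_0).\ }\tag{3.6}$$

Nothing is assumed about the GW spectrum below $k_0$. The existence of an $f^3$ tail is part of the conclusion.

The derivation, in appendix B, uses the fact that $X$ and $Y$ cannot vary much over intervals shorter than $1/R$. For the same reason

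$$X(k)\ge X(0)-\tfrac14k^2R^2\sup X,\tag{3.7}$$

which controls the approach to the limit in eq. (3.4). We do not claim that the constant in eq. (3.6) is optimal.

### 3.3 Compact sources and the spectral slope

We call a source compact if the correlators of $\Pi_{ij}$ and $\Gamma$ vanish beyond a distance $L$, for all pairs of times, and $kL\ll1$. This is the regime of the quadrupole approximation. The source may last for many wave periods, and the waves may be far inside the horizon. Slow sources such as subsonic turbulence are examples, at frequencies below their peak.

A stress oscillating at frequency $k$ emits GWs with wavenumber $k$ and sound with wavenumber $k/\sqrt w$. We compare these two.

**Result 3.** *Assume (A) and (B). Let $w\in(0,1]$ be constant from $\eta_i$ on, and let $\Pi_{ij}$ and $\Gamma$ vanish after $\eta_f$. Write $n(k)=d\ln\Omega_{\rm GW}/d\ln k$. Wherever $\Omega_{\rm GW}\neq0$, and at leading order in $kL$,*

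$$\Omega_{\rm ac}\big(k/\sqrt w\big)\ \ge\ C_w\left[(7-n)^2+4k^2\bar\eta^2\right]\Omega_{\rm GW}(k),\qquad C_w=\frac{(1+3w)^2}{144\,(1+w)\,w^{5/2}}.\tag{3.8}$$

*Here $\bar\eta(k)$ is the mean emission time defined in eq. (C.4). In the radiation era this implies*

$$\boxed{\ \Omega_{\rm ac}(\sqrt3\,k)\ \ge\ \frac{3\sqrt3}{16}\,(7-n)^2\,\Omega_{\rm GW}(k).\ }\tag{3.9}$$

*Equation (3.8) is an equality for every source with $\Pi_{ij}=f(\eta)s_{ij}(\mathbf x)$ and $\Gamma=0$. Equality in eq. (3.9) can be reached at any given frequency with any given slope.*

The right-hand side of eq. (3.9) contains only the amplitude and the slope that a GW experiment measures. The slope appears because the amplitude for sound emission is obtained from that for GW emission by the operator $k\partial_k-2$. The Cauchy–Schwarz inequality then eliminates the unknown correlator (appendix C).

Two limits provide checks. For $n=3$, eq. (3.9) reproduces eq. (3.4). For a short burst at a time $\eta_*$ one has $\bar\eta=\eta_*$. At $k\eta_*\gg1$ the ratio of acoustic to GW energy in the radiation era is then at least $\frac{3\sqrt3}{4}(k\eta_*)^2$. This is the ratio of Lighthill's and Einstein's quadrupole formulas in flat space.

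Some restriction on the size of the source is necessary. In appendix D we construct causal sources that emit GWs but no sound at a prescribed wavenumber. We also construct sources that emit no sound at all, at the price of a GW tail at least as steep as $f^5$.

### 3.4 Cold dark matter

Collisionless cold dark matter responds to the source with a logarithmically growing mode, $\eta\,\delta_c'\to B$.

**Result 4.** *Under the assumptions of Result 3 with $w=1/3$, subdominant cold dark matter that is unperturbed at $\eta_i$ acquires, for every $k\ne0$,*

$$B=-9\int_{\eta_i}^{\eta_f}\frac{d\eta}{\eta}\,\frac{\Pi_{zz}+\Gamma/2}{\rho}.\tag{3.10}$$

*At leading order in $kL$ it follows that $P_B\ge\frac34Y(0)$. If the GW spectrum is nowhere steeper than $f^3$ below $k$, then*

$$\mathcal P_B(k)\ge18\,\Omega_{\rm GW}(k).\tag{3.11}$$

Equation (3.10) is derived in appendix A. Let $\bar S$ be the integral of $S(\eta,\eta')$ against $d\eta/(\rho\eta)$ in both arguments. Equations (3.3) and (3.10) give $P_B\ge81\cdot\frac23\bar S=54\bar S$.

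At $k=0$, eq. (2.1) reads $(\eta h_\lambda)''=6\Pi_\lambda/(\rho\eta)$, so $Y(0)=72\bar S$ and $P_B\ge\frac34Y(0)$. The condition on the slope gives $Y(0)\ge Y(k)$, and eq. (3.11) follows from eq. (2.5).

## 4 Cosmological constraints and implications for PTA data

We now insert published numbers into these formulas. We treat the early universe as pure radiation, so the values below are estimates. The QCD crossover modifies them by factors of order one [23]. A constant $w<1/3$ would strengthen eq. (3.8), since $C_w$ decreases with $w$.

### 4.1 The nano-Hertz signal

The median power-law fit of NANOGrav [1] has strain amplitude $6.4\times10^{-15}$ at $f_{\rm yr}=1/{\rm yr}$ and $\gamma=5-n=3.2$. Today this corresponds to

$$\Omega_{{\rm GW},0}h^2\simeq2.6\times10^{-8}\,(f/f_{\rm yr})^{1.8}.$$

We write $\Omega_{{\rm GW},0}h^2=\mathcal F\,\Omega_{\rm GW}$. The redshift factor satisfies $\mathcal F\lesssim3.5\times10^{-5}$ at temperatures above a few MeV, and we use this conservative value. In terms of $\gamma$, eq. (3.9) becomes

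$$\mathcal P_{\rm ac}(\sqrt3k)\ge\frac{3\sqrt3}{32}(2+\gamma)^2\,\Omega_{\rm GW}(k)\simeq4.4\,\Omega_{\rm GW}(k).$$

The resulting bounds are collected in table 1.

| $f$ [nHz] | $k$ [Mpc$^{-1}$] | $\Omega_{\rm GW}$ | minimal $\mathcal P_{\rm ac}(\sqrt3k)$ | minimal $\mathcal P_B(k)$ |
|---|---|---|---|---|
| 2 | $1.3\times10^6$ | $5.1\times10^{-6}$ | $2.2\times10^{-5}$ | $9.2\times10^{-5}$ |
| 10 | $6.5\times10^6$ | $9.2\times10^{-5}$ | $4.0\times10^{-4}$ | $1.7\times10^{-3}$ |
| 25 | $1.6\times10^7$ | $4.8\times10^{-4}$ | $2.1\times10^{-3}$ | $8.7\times10^{-3}$ |

*Table 1: Scalar power implied by the NANOGrav power law for a compact source, from eqs. (3.9) and (3.11). The CMB value is $A_s=2.1\times10^{-9}$.*

At 10 nHz the dark matter mode has rms amplitude $B\gtrsim0.04$ per logarithmic interval. It grows for roughly twenty e-folds of expansion before matter–radiation equality. We thus expect density contrasts of order one by that time, if the dark matter is cold and decoupled on these scales.

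Early collapse of this kind was found for particular sources in Refs. [8, 9], where it leads to strong constraints on annihilating dark matter. For compact sources, eq. (3.11) shows that the seed perturbation does not depend on how the source is modelled. We do not repeat the halo analysis here.

For a source that need not be compact we can use Result 2. Take $k_0$ to correspond to 10 nHz, and allow the full causal range $R=2\eta_f$. If the source ends at temperature $T_f$, then

$$k_0\eta_f\simeq0.38\,\frac{\rm GeV}{T_f}\left(\frac{100}{g_*}\right)^{1/6},$$

so the result applies for $T_f\gtrsim0.3$ GeV. Suppose the spectrum rises no faster than $f^3$ above 10 nHz. The total acoustic energy fraction is then at least about $5\times10^{-3}$ for $T_f=1$ GeV, and about $0.2$ for $T_f=3$ GeV.

The latter value exceeds the level at which Gaussian perturbations overproduce primordial black holes [3]. The perturbations need not be Gaussian here, so we do not claim an exclusion.

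### 4.2 Benchmark models

Result 1 applies to all four post-inflationary classes of Ref. [3]: phase transitions, global strings, domain walls and the audible axion. It allows for a supercooled, vacuum-dominated stage and for any division of the energy between sectors.

Consider first the models that reheat the visible sector. If their spectrum is no steeper than $f^3$ below 10 nHz, the PTA amplitude requires the tail

$$\mathcal P_{\mathcal R}(k)\gtrsim4\times10^{-5}\left(\frac{k}{6.5\times10^6\,{\rm Mpc}^{-1}}\right)^3,\qquad kR\ll1 .\tag{4.1}$$

No scalar spectrum was given in Ref. [3] for the supercooled transition or for the aligned axion walls. For the latter, the template used there tends to $4\,\Omega_{\rm peak}(f/f_{\rm peak})^3$ in the infrared. Taking it at face value, eq. (3.4) yields

$$\mathcal P_{\mathcal R}\gtrsim1.6\times10^{-13}\left(\frac{\sigma}{{\rm TeV}^3}\right)^2\left(\frac{10\,{\rm MeV}}{T_{\rm ann}}\right)^4\left(\frac{f}{f_{\rm peak}}\right)^3,$$

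where $\sigma$ is the wall tension and $T_{\rm ann}$ the annihilation temperature.

In models that leave free-streaming dark radiation, the anisotropic stress never switches off completely. Equation (3.1) still holds, and it reduces to eq. (3.2) once $h'$ has redshifted away. Scalar-induced GWs arise at second order in the metric and lie outside our assumptions.

### 4.3 Spectral distortions and CMB polarization

The window function for $\mu$-distortions quoted in Ref. [3] satisfies

$$W_\mu\ge2.27\left[e^{-k/5440}-e^{-(k/32)^2}\right],$$

with $k$ in Mpc$^{-1}$. If the tail extends over this window, eq. (3.4) gives

$$\mu=\int\mathcal P_{\mathcal R}W_\mu\,d\ln k\ \ge\ 0.36\;\Omega_{\rm GW}\big(k=10^4\,{\rm Mpc}^{-1}\big).$$

For eq. (4.1) this is only about $10^{-13}$. The guaranteed counterpart of the PTA signal is therefore best sought in dark matter substructure.

At lower frequencies the bound improves on the direct tensor searches. Reference [13] parametrizes the tail as $\mathcal P_h=r_{\rm ect}A_s(k/0.01\,{\rm Mpc}^{-1})^3$ and finds $r_{\rm ect}<0.0077$ from $B$ modes.

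Consider a source that ends before $T\sim1$ keV, so that $k=1\,{\rm Mpc}^{-1}$ lies in its tail. By eq. (3.2) it adds at least $10^6r_{\rm ect}A_s/48$ to the scalar power there, up to the correction in eq. (3.7). Lyman-$\alpha$ data do not allow an excess as large as $A_s$ on this scale [24]. Hence

$$r_{\rm ect}\lesssim5\times10^{-5}.$$

For these sources this is more than a hundred times stronger than the $B$-mode limit. It also lies below the SPT-3G+ forecast of $1.1\times10^{-4}$ [13].

## 5 Conclusions

We have shown that a primordial GW background sets a floor for the scalar perturbations that accompany it. In the infrared tail the tensor-to-scalar ratio is at most 48, whatever the source and the expansion history. For causal sources, the GW amplitude at a single sufficiently low frequency bounds the total acoustic energy. For compact sources, the amplitude and slope of the GW spectrum bound the acoustic spectrum at every frequency, with an optimal constant.

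The benchmark approach of Ref. [3] obtains complementary signals by specifying a model. Our bounds give such a signal for whole classes of sources at once, including models that have not yet been written down. A specific model may predict much more scalar power, and its dedicated constraints then remain the stronger ones.

Our analysis is linear in the metric, and we have not performed a new fit to PTA data. It gives no pointwise bound near the peak of a relativistic source, and appendix D shows that none follows from causality and isotropy alone. It would be interesting to find dynamical conditions that extend eq. (3.9) to that region.

## A Details on the perturbation equations

Let $\chi=H_{ii}$, and let $\theta$ be the divergence of the total velocity. The scalar Einstein equations are eqs. (21a)–(21d) of Ref. [25], whose metric variables $h$ and $\eta$ are our $\chi$ and $-\psi$:

$$k^2\psi+\tfrac12\mathcal H\chi'=\frac{a^2\delta\rho}{2M_{\rm P}^2},\qquad k^2\psi'=-\frac{a^2(\rho+p)\theta}{2M_{\rm P}^2},\tag{A.1}$$

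$$\chi''+2\mathcal H\chi'+2k^2\psi=-\frac{3a^2\delta p}{M_{\rm P}^2},\tag{A.2}$$

$$(\chi-6\psi)''+2\mathcal H(\chi-6\psi)'+2k^2\psi=\frac{3a^2\Pi_{zz}}{M_{\rm P}^2}.\tag{A.3}$$

Subtracting eq. (A.3) from eq. (A.2) gives the first relation in eq. (2.2). The second follows from $\mathcal R=\psi-\mathcal H\theta/k^2$, eq. (A.1) and $a^2(\rho+p)=2M_{\rm P}^2\epsilon\mathcal H^2$.

**First-order system.** Define

$$u=3a^2\psi'-\frac{a^4\delta\rho}{2M_{\rm P}^2\mathcal H}=-\frac{a^2}{2}(\chi-6\psi)'-\frac{k^2a^2\psi}{\mathcal H}.\tag{A.4}$$

The two forms agree by eq. (A.1). The background equations imply

$$(\epsilon a^2\mathcal H)'=(\epsilon-3c^2)\,\epsilon a^2\mathcal H^2,\qquad (a^2/\mathcal H)'=(1+\epsilon)a^2 .$$

Differentiating $\mathcal R=\psi+a^2\psi'/(\epsilon a^2\mathcal H)$ and using eq. (2.2) gives the first equation below. Differentiating the last form of $u$ and using eq. (A.3) gives the second:

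$$\mathcal R'=\frac{c^2u}{\epsilon a^2}-\frac{a^2(\Pi_{zz}+\Gamma)}{2M_{\rm P}^2\epsilon\mathcal H},\qquad u'=-\epsilon a^2k^2\mathcal R-\frac{3a^4\Pi_{zz}}{2M_{\rm P}^2}.\tag{A.5}$$

**Conformal matter.** If $\delta p=\delta\rho/3$, eqs. (A.1) and (A.2) give $\chi''+3\mathcal H\chi'=-4k^2\psi$. By (B) the spectrum of $\psi$ is bounded near $k=0$. With (A), the rms amplitude of $\chi'$ is therefore $O(k^2)$, and by eq. (A.1) so is that of $\delta\rho$. The pressure has no white noise, and the last term of eq. (3.1) vanishes.

**Cold dark matter.** The particles stay at rest in synchronous gauge, so $\delta_c=-\chi/2$. In the radiation era $a^2/M_{\rm P}^2=3/(\rho\eta^2)$, and eqs. (A.1), (A.2) and (2.2) give

$$(\eta\delta_c')'=\frac{3}{2\rho\eta}(2\delta\rho+3\Gamma),\qquad(\eta\psi)''=-\frac{3}{2\rho\eta}\Big(\frac{\delta\rho}{3}+\Gamma+\Pi_{zz}\Big).$$

Eliminating $\delta\rho$,

$$\left[\eta\delta_c'+6(\eta\psi)'\right]'=-\frac{9}{\rho\eta}\Big(\Pi_{zz}+\frac\Gamma2\Big).$$

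After the source ends, $\eta\mathcal R$ is sinusoidal for $k\neq0$. Since $(\eta^2\psi)'=2\eta\mathcal R$, we have $\psi=O(\eta^{-2})$ and $(\eta\psi)'=2\mathcal R-\psi\to0$. Integrating from $\eta_i$ gives eq. (3.10).

## B Details on the causal bound

We use three classical facts about entire functions of exponential type [26].

1. **Duffin–Schaeffer.** If $\phi$ has type at most $R$, and is real with $|\phi|\le K$ on the real axis, then $\phi'^2+R^2\phi^2\le R^2K^2$ there.
2. **Akhiezer.** If $X$ has type at most $R$, and is non-negative and integrable on the real axis, then $X=|\phi|^2$ there, with $\phi$ entire of type at most $R/2$.
3. **Paley–Wiener.** A function of type at most $R/2$ that is square integrable on the real axis is the Fourier transform of an $L^2$ function supported in $[-R/2,R/2]$.

**$X$ and $Y$ are even entire functions of type at most $R$.** Keep the axes and the polarization tensors fixed, and vary $k$ along $z$. By (C), each unequal-time spectrum is entire in $k$, of type at most $\ell+\eta+\eta'-2\eta_i$.

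By eqs. (2.2), (A.4) and (A.5), $\mathcal R$ and $\mathcal R'$ at the end of the source are $k$-independent linear functionals of $\delta T_{zz}$ and $\delta\rho$ at times up to $\eta_f$. Hence $X$ has type at most $R$.

The Green's function that propagates eq. (2.1) from $\eta$ to $\eta_f$ is entire in $k$, as is its time derivative. Both have type at most $\eta_f-\eta$, by Grönwall's inequality for the pair $(kh_\lambda,h_\lambda')$. Adding the types, $Y$ has type at most

$$(\ell+\eta+\eta'-2\eta_i)+(\eta_f-\eta)+(\eta_f-\eta')=R .$$

A rotation by $\pi$ about the $x$ axis shows that both functions are even.

**Derivation of eq. (3.5).** By hypothesis $Y(k)\le Y(k_0)$ for $k\ge k_0$. Thus $Y$ attains its maximum $M$ at some $k_m\in[0,k_0]$. If $M=0$ there is nothing to prove.

Otherwise apply fact 1 to $Y-M/2$, with $K=M/2$. It shows that $\arccos(2Y/M-1)$, which vanishes at $k_m$, has Lipschitz constant at most $R$. Since $k_mR<\pi$,

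$$Y(0)\ge M\cos^2(k_mR/2)\ge Y(k_0)\cos^2(k_0R/2).$$

Together with eqs. (3.4) and (2.5), this is eq. (3.5).

**Derivation of eq. (3.6).** We may assume that $\int k^2X\,dk$ is finite. By facts 2 and 3,

$$X=|\phi|^2,\qquad k\phi(k)=\int_{-R/2}^{R/2}b(t)e^{ikt}dt .$$

Differentiating at $k=0$ gives $\phi(0)=i\int t\,b(t)\,dt$. The Cauchy–Schwarz inequality and Parseval's identity then yield

$$X(0)\le\frac{R^3}{12}\int|b|^2dt=\frac{R^3}{12\pi}\int_0^\infty k^2X\,dk .$$

This step is the radial case of Siegel's inequality for the ball [27]. It gives $\int\Omega_{\rm ac}\,d\ln k\ge12X(0)/(\pi R^3)$, and inserting eq. (3.5) proves eq. (3.6).

**Derivation of eq. (3.7).** If $X$ is bounded, apply fact 1 to $X-\frac12\sup X$ and then to $X'$. This gives $|X''|\le\frac12R^2\sup X$. Since $X'(0)=0$, eq. (3.7) follows.

## C Details on compact sources

For constant $w$ we have $c^2=w$, $\epsilon=\frac32(1+w)$ and $a\propto\eta^\nu$, with $\nu=2/(1+3w)$. Free tensor and scalar modes obey the same equation,

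$$(a^2g')'+\omega^2a^2g=0,$$

with $\omega=k$ for GWs and $\omega=\sqrt w\,q$ for sound of wavenumber $q$. We choose the solution

$$g_\omega=\frac{\varphi(\omega\eta)}{a},\qquad\varphi(x)=e^{i\pi\nu/2}\sqrt{\frac{\pi x}{2}}\,H^{(1)}_{\nu-1/2}(x),$$

where $H^{(1)}$ is the Hankel function, so that $\varphi\to e^{ix}$ at large $x$.

**Emission amplitudes.** Define

$$W_\lambda=a^2(g_\omega h_\lambda'-g_\omega'h_\lambda),\qquad W=g_\omega u-\frac{\epsilon a^2}{w}g_\omega'\mathcal R .$$

Both vanish at $\eta_i$. By eqs. (2.1) and (A.5),

$$W_\lambda'=\frac{2a^4}{M_{\rm P}^2}g_\omega\Pi_\lambda,\qquad W'=\frac{a^4}{2w\nu M_{\rm P}^2}\left[(\eta g_\omega'-3w\nu g_\omega)\Pi_{zz}+\eta g_\omega'\Gamma\right].$$

Now $\eta g_\omega'=(\omega\partial_\omega-\nu)g_\omega$ and $\nu(1+3w)=2$. Therefore, for every $w$,

$$\eta g_\omega'-3w\nu g_\omega=(\omega\partial_\omega-2)g_\omega .\tag{C.1}$$

At late times $W_\lambda$ and $W$ are constant. Inserting $g_\omega\to e^{i\omega\eta}/a$ and comparing with eq. (2.3), we find

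$$a^4\frac{d\rho_{\rm GW}}{d\ln k}=\frac{M_{\rm P}^2}{8}\sum_\lambda\mathcal P_{W_\lambda}(k),\qquad a^4\frac{d\rho_{\rm ac}}{d\ln q}=\frac{wM_{\rm P}^2}{\epsilon}\mathcal P_W(q).\tag{C.2}$$

No cross terms appear, because the spectra involved are even in the wavenumber and hence real.

**The compact limit.** Each source spectrum $C(k)$ that enters eq. (C.2) is even, and is the Fourier transform of a correlator $\xi$ of range $L$. Hence

$$|C(k)-C(0)|\le\tfrac12k^2L^2\int|\xi|\,d^3r,\qquad|kC'(k)|\le k^2L^2\int|\xi|\,d^3r .$$

Replacing $C(k)$ by $C(0)$ thus changes both energies and the slope $n$ only at relative order $k^2L^2$, for a fixed time dependence of the source. In this limit eq. (3.3) applies, and $\Gamma$ is uncorrelated with $\Pi_{ij}$.

Introduce the positive semi-definite form

$$\langle f_1,f_2\rangle=\int d\eta\,d\eta'\,a^4(\eta)a^4(\eta')\,f_1^*(\eta)\,S(\eta,\eta')\,f_2(\eta'),$$

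and set $N=\|g_\omega\|^2$. Dropping the non-negative contribution of $\Gamma$, and using $q=\omega/\sqrt w$, eqs. (C.1) and (C.2) become

$$a^4\frac{d\rho_{\rm GW}}{d\ln k}=\frac{\omega^3N}{2\pi^2M_{\rm P}^2},\qquad a^4\frac{d\rho_{\rm ac}}{d\ln q}\ge\frac{\omega^3}{2\pi^2M_{\rm P}^2}\,\frac{\|(\omega\partial_\omega-2)g_\omega\|^2}{9(1+w)\,\nu^2w^{5/2}} .\tag{C.3}$$

The first relation gives $n-3=2\,{\rm Re}\langle g_\omega,\omega\partial_\omega g_\omega\rangle/N$. We define

$$\bar\eta={\rm Im}\langle g_\omega,\partial_\omega g_\omega\rangle/N .\tag{C.4}$$

Then $\langle g_\omega,(\omega\partial_\omega-2)g_\omega\rangle=N\left[\frac12(n-7)+i\omega\bar\eta\right]$, and the Cauchy–Schwarz inequality gives

$$\|(\omega\partial_\omega-2)g_\omega\|^2\ge\frac N4\left[(7-n)^2+4\omega^2\bar\eta^2\right].$$

Inserting this in eq. (C.3) proves eq. (3.8).

**Optimality.** Any prescribed $\Pi_{ij}$ and $\Gamma$ define a solution of the linearized equations. For $\Pi_{ij}=f(\eta)s_{ij}(\mathbf x)$ and $\Gamma=0$ the form has rank one, so every inequality above is an equality.

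It remains to arrange $\bar\eta=0$ with a prescribed $n$ at a given $\omega$. Let $\mathcal L=\partial_\eta^2+(2\nu/\eta)\partial_\eta+\omega^2$. If $\mathcal Ly=0$, then $\mathcal L(\eta y')=-2\omega^2y$. Hence the real and imaginary parts of $g_\omega$ and $\omega\partial_\omega g_\omega$ are four linearly independent functions on any time interval. We can therefore choose a real $f$ with

$$\int a^4f\,g_\omega\,d\eta=1,\qquad\int a^4f\,\omega\partial_\omega g_\omega\,d\eta=\frac{n-3}{2}.$$

This source has slope $n$ and $\bar\eta=0$ at that frequency.

## D Examples of sources without sound

Let $s_2(k)$ and $s_0(k)$ be non-negative Fourier transforms of smooth radial functions supported in a ball of radius $L$, with $s_2(0)=s_0(0)$. Let $\mathbf J$ denote the rotation generators acting on symmetric traceless tensors, and define

$$\Sigma(\mathbf k)=s_0+\frac{s_2-s_0}{4k^2}\,(\mathbf J\cdot\mathbf k)^2 .$$

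This matrix is real, symmetric and isotropic. Its eigenvalues on helicities $0$, $\pm1$ and $\pm2$ are $s_0$, $(3s_0+s_2)/4$ and $s_2$. It is therefore the spectrum of a Gaussian traceless field $s_{ij}(\mathbf x)$. Since $(s_2-s_0)/k^2$ is entire, the Paley–Wiener theorem shows that the correlator of this field vanishes beyond $L$.

Now add the stress $\Pi_{ij}=f(\eta)s_{ij}$, with $\Gamma=0$, to a radiation fluid. The fluid responds at the speed of sound, so the source is causal. By eqs. (2.1) and (A.5), $Y$ is proportional to $s_2$ and $X$ to $s_0$. Two choices are of interest.

- For $s_0=(1-k^2/k_1^2)^2s_2$, no sound is emitted at the arbitrary wavenumber $k_1$. The GW spectrum does not depend on $k_1$.
- If $s_2(0)=0$, we may take $s_0\equiv0$. No sound is emitted at all, and $\Omega_{\rm GW}=O(k^5)$ in the infrared.

The first example shows that compactness cannot be dropped from Result 3. The second shows that the growth condition cannot be dropped from Result 2.
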